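\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbf S}
\newcommand{\bu}{\mathbf u}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\bv}{\mathbf v}
\newcommand{\bd}{\mathbf d}
\newcommand{\Xf}{X_{\mathrm{free}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Kak}{Kak}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Time change superrigidity for unipotent flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_t$ be an ergodic unipotent flow on a finite volume quotient of a connected Lie group, whose generator lies in a copy of $\mathfrak{sl}_2(\R)$ that is not an ideal. Let $T_t$ be the horocycle flow of an arbitrary ergodic probability preserving action of $\SL_2(\R)$. We prove:
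\begin{enumerate}
\item If a time change of $T_t$ factors onto $u_t$, then the time change is cohomologous to a constant, and the factor map comes from an $\SL_2(\R)$-equivariant map.
\item Rigidity persists without monotonicity and below integrability. For some $p<1$, an $L^p$ orbit equivalence between $T_1$ and $u_1$ forces them to be flip conjugate.
\end{enumerate}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $T_t$ be an ergodic flow on a probability space $(Y,\nu)$, and let $\chi\in L^1(\nu)$ be positive. The \textbf{time change} of $T_t$ by $\chi$ is the flow that needs time $\int_0^t\chi(T_sy)\,ds$ to travel from $y$ to $T_ty$. It preserves the normalization of $\chi\,d\nu$. A factor map from a time change of $T_t$ onto another flow is a \textbf{monotone factor map}. If it is invertible, the two flows are \textbf{monotone} (or Kakutani) \textbf{equivalent}. In general this relation is far coarser than isomorphism \cite{Fel76,Kat77,ORW82}. For instance, the horocycle flows of all finite area hyperbolic surfaces are \textbf{loosely Kronecker}, that is, equivalent to an irrational linear flow on the $2$-torus \cite{Rat78}.

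Ratner discovered that the Cartesian square of a horocycle flow is not loosely Kronecker \cite{Rat79}. Kanigowski, Vinhage and Wei \cite{KVW21} determined which unipotent flows on semisimple quotients are. For semisimple groups without compact factors, Lindenstrauss and Wei \cite{LW25} proved that all the remaining flows are rigid: a monotone equivalence between two of them becomes algebraic once each point is moved along its orbit.

The strongest result so far is due to Nguyen and Wei \cite{NW26}, whose terminology we use. Let $G$ be a connected Lie group, $\Gamma<G$ a lattice, and $m$ the invariant probability measure on $X=G/\Gamma$. A flow $u_t=\exp(t\bu)$ on $X$ is \textbf{$\mathfrak{sl}_2$-induced} if $\bu$ is part of an $\mathfrak{sl}_2$-triple $\bu,\ba,\hat\bu$ in the Lie algebra $\mathfrak g$ of $G$. It is \textbf{nonsplitting} if the span $\mathfrak h$ of the triple is not an ideal. For linear algebraic groups, Nguyen and Wei show that an ergodic $\mathfrak{sl}_2$-induced flow is loosely Kronecker exactly when it splits. They also show that every monotone factor map between two ergodic nonsplitting flows is affine up to translations along the flow.

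In both \cite{LW25} and \cite{NW26} the domain of the map is homogeneous, and a spectral gap for it (or for a suitable quotient) is needed in the proof. The map is also required to preserve the order of orbits, with an integrable cocycle. We remove all of these assumptions.

\medskip

Let $\bS$ be the universal cover of $\SL_2(\R)$. Given an action of $\bS$ on $Y$, write $T_t$, $A_s$, $\hat T_r$ for the flows generated by
\[
\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
The corresponding subgroups of $G$ are $u_t$, $a_s=\exp(s\ba)$ and $\hat u_r=\exp(r\hat\bu)$.

We call a measurable function $\tau:Y\to\R$ \textbf{cofinite} if the skew product $(y,z)\mapsto(T_1y,z+\tau(y))$ on $Y\times\R$ has a fundamental domain of finite measure. Writing $\tau(y,n)$ for the Birkhoff sums, we have two basic examples.
\begin{itemize}
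\item The function $\tau$ is integrable and $\int\tau\,d\nu>0$. The set of $(y,z)$ with $z<0\le z+\tau(y,n)$ for all $n\ge1$ is a fundamental domain, of measure at most $\|\tau\|_1$.
\item For a.e.\ $y$ the map $n\mapsto\tau(y,n)$ is a bijection of $\Z$, as happens for an orbit equivalence. Then $Y\times[0,1)$ is a fundamental domain.
\end{itemize}

\begin{Theorem}\label{thm:main}
Let $G$ be a connected Lie group, $\Gamma<G$ a lattice, and $u_t$ an ergodic nonsplitting $\mathfrak{sl}_2$-induced flow on $X=G/\Gamma$. There is $p\in(0,1)$, depending only on this flow, with the following property.

Let $\bS$ act ergodically on a standard probability space $(Y,\nu)$, preserving $\nu$. Let $\psi:Y\to X$ be measurable, with $\psi_*\nu\ll m$, and suppose that
\[
\psi(T_1y)=u_{\tau(y)}\psi(y)\quad\text{a.e.},
\]
where $\tau$ is cofinite and $\int|\tau|^p\,d\nu<\infty$. Then there are $\lambda\ne0$, a measurable $f:Y\to\R$, an element $g_0\in G$ commuting with the flow $u_t$, and a measure preserving $\phi:Y\to X$ such that
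\[
\psi(y)=u_{f(y)}g_0\phi(y)\quad\text{a.e.},
\]
and for every $t\in\R$, almost everywhere,
\[
\phi\circ T_t=u_{\lambda t}\phi,\qquad
\phi\circ A_t=a_t\phi,\qquad
\phi\circ\hat T_t=\hat u_{t/\lambda}\phi .
\]
In particular $\tau=\lambda+f\circ T_1-f$.
\end{Theorem}

In the next two statements $X$, $Y$ and $p$ are as in the theorem.

\begin{Corollary}\label{cor:flows}
Let $S_t$ be any ergodic flow having $(X,u_t)$ as a factor. Every monotone factor map $\Psi$ from $T_t$ to $S_t$ has the form $\Psi(y)=S_{f(y)}\Phi(y)$, where $\Phi$ is a factor map from $T_t$ to $S_{\lambda t}$ for some $\lambda>0$. If $\Psi$ is invertible, so is $\Phi$. Hence $T_t$ and $S_t$ are monotone equivalent only if they are isomorphic.
\end{Corollary}

By the theorem of Ratner \cite[Corollary 6]{Rat90} (see also \cite{Wit87}), a factor map between ergodic unipotent flows on faithful finite volume quotients of connected Lie groups is affine almost everywhere. So Corollary~\ref{cor:flows} contains the rigidity theorems of \cite{LW25} and \cite{NW26}, and extends them to all connected Lie groups. It also applies when $Y$ is a stratum of translation surfaces, a Gaussian action, or any ergodic action without spectral gap.

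\begin{Corollary}\label{cor:maps}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\psi$ be an orbit equivalence from $T_1$ to $u_1$ whose cocycle $\tau$ is in $L^p$. Then $T_1$ is isomorphic to $u_1$ or to $u_{-1}$.
\item[(b)] Suppose that the transformations induced by $T_1$ on $B\subset Y$ and by $u_1$ on $B'\subset X$ are isomorphic. Then $\nu(B)=m(B')$, and $T_1$ is isomorphic to $u_1$. In particular, $u_1$ is not isomorphic to the transformation it induces on any set of measure less than one.
\end{enumerate}
\end{Corollary}

For $p=1$, part (a) holds for all ergodic transformations by Belinskaya's theorem \cite{Bel68}. That theorem fails under every sublinear integrability condition \cite{CJLT23,CP26}. In fact Correia and Petrakos \cite{CP26} show that for each $p<1$ any two rank one systems are $L^p$ orbit equivalent. Unipotent translations, which also have zero entropy, thus behave in the opposite way. Some integrability is necessary, by Dye's theorem \cite{Dye59}.

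The nonsplitting hypothesis cannot be dropped, in view of the loosely Kronecker examples. Those flows are rigid only under regularity assumptions on the time change \cite{Rat86}; see \cite{Tan22,AFR22} for extensions. We do not determine the best exponent $p$, and we prove nothing about maps whose domain is a unipotent flow that is not $\mathfrak{sl}_2$-induced.

\section{Overview of the argument}

The first half of the proof follows the plan of \cite{LW25}, which builds on \cite{Rat79,KVW21}. If the orbits of $y$ and $y'$ stay close for a long time, then the orbits of $\psi(y)$ and $\psi(y')$ are close at most times. One shows that this closeness already takes place in $G$. The reason is a gap lemma: two stretches of closeness of length $R$ that come from different lifts are at distance at least $R^{1+w}$. As in \cite{LW25}, the gap comes from a Chevalley vector and a Remez type inequality. We give a complete proof, since we need it for all Lie groups.

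Our version of this step measures a stretch by counting the unit intervals of time that it visits in $X$. This makes the order of the visits irrelevant. The surplus $R^w$ in the gap then leaves room for cocycles that grow slightly faster than linearly.

Next, using the shearing argument of \cite[\S10]{LW25}, we reduce to the case
\[
\psi(A_ky)=a_ku_{J_k(y)}\psi(y).
\]
The renormalization scheme of \cite{Rat86,LW25} asks for the convergence of $J_k$ as $k\to\infty$. The difficulty is that $J_1$ is merely measurable. In \cite{LW25,NW26} it is overcome by an ergodic theorem for $\SL_2(\R)$ that rests on a spectral gap.

The main new idea here is a packing argument, which needs no such input. Suppose that $|J_k|$ has size about $R$ at two good points $y$ and $\hat T_ry$, where $|r|$ is a little larger than $1/R$. The displacement between their images has a $\hat u$-coordinate of size about $r$. Flowing for time $R$ therefore drives the images apart in $G$. Yet they must be close in $X$ after that time, because $A_k$ contracts $\hat T$-orbits. The gap lemma forbids this. So the set where $|J_k|\approx R$ meets each $\hat T$-orbit sparsely, and its measure is at most a negative power of $R$. The Borel--Cantelli lemma then gives the convergence.

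\subsection{Reader's guide}
In \S\ref{sec:prelim} we set up coordinates and study the divergence of nearby orbits. The Main Lemma is proved in \S\ref{sec:main}, assuming the gap lemma, whose proof is in \S\ref{sec:gap}. In \S\ref{sec:compat} we show that $\psi$ is compatible first with the whole flow $T_t$ and then with $A_s$. The packing argument is in \S\ref{sec:renorm}, and \S\ref{sec:proof} completes the proofs.

\section{Notations and preliminaries}\label{sec:prelim}

Put $D=\dim G$ and $U=\{u_t\}$. Let $N$ be the normalizer of $U$, let $H$ be the image of $\bS$ in $G$, and let $G_x$ be the stabilizer of $x\in X$. After dividing by a discrete central subgroup, we assume that $G$ acts faithfully on $X$. The letters $c,C$ denote positive constants, which may change from line to line but never depend on the points or scales under discussion.

\subsection{Actions of $\bS$}
By \cite[Theorem 3.2]{Var63} we may assume that $Y$ is a compact metric space on which $\bS$ acts continuously. By the Mautner phenomenon \cite{Moo80}, in an ergodic probability preserving action of $\bS$ the three flows $T,A,\hat T$ are weakly mixing. Hence so are their time one maps. This applies to $X$ as well as to $Y$.

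We have $A_sT_t=T_{e^{2s}t}A_s$ and $A_s\hat T_r=\hat T_{e^{-2s}r}A_s$. For $rt<1$, a matrix computation and continuity give
\begin{equation}\label{eq:shear}
T_{t'}\hat T_r=\hat T_{r'}A_sT_t,\qquad
t'=\frac t{1-rt},\quad r'=r(1-rt),\quad e^{-s}=1-rt .
\end{equation}
We shall also use the following fact:
\begin{equation}\label{eq:center}
\text{if $Q\subset\bS$ is compact, then $(UQ)^3$ contains finitely many central elements.}
\end{equation}
Here $U$ is viewed inside $\bS$. Indeed, $\bS$ acts on the universal cover of the projective line. Distinct central elements translate it by distinct multiples of the period, while each $u_t$ moves every point by less than one period.

\subsection{Coordinates and Kakutani--Bowen balls}
Write $\mathfrak g=\mathfrak h\oplus\mathfrak z\oplus\mathfrak r$, where $\mathfrak z$ is the centralizer of $\mathfrak h$ and $\mathfrak r$ is an $H$-invariant complement. Then $[\mathfrak h,\mathfrak r]=\mathfrak r$, and no nonzero element of $\mathfrak r$ normalizes $\mathfrak h$. The nonsplitting hypothesis says that $\mathfrak r\ne0$. Choose a basis $\bx^{i,j}$ of $\mathfrak r$, with $0\le i\le q_j$ and $q_j\ge1$, such that
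\[
[\bu,\bx^{i,j}]=\bx^{i-1,j},\qquad [\ba,\bx^{i,j}]=(q_j-2i)\bx^{i,j},\qquad \bx^{-1,j}=0 .
\]
An element near the identity has unique small coordinates
\[
g=u_\theta\hat u_\beta a_\alpha\exp(\zeta)\exp(\xi),\qquad
\zeta\in\mathfrak z,\quad \xi=\sum\xi_{i,j}\bx^{i,j}.
\]
Let $B_\delta$ be the set of $g$ for which $|\theta|,|\beta|,|\alpha|,\|\zeta\|$ and all $|\xi_{i,j}|$ are less than $\delta$. The following is a variant of the Kakutani--Bowen balls of \cite{KVW21,LW25}:
\[
\Kak(R,\delta)=\{g\in B_\delta:\ |\beta|\le R^{-1},\ |\xi_{i,j}|\le R^{-i}\text{ for all }i,j\}.
\]
Their intersection over all $R$ is contained in $N$. The conjugation $g\mapsto a_{-k}ga_k$ fixes $\alpha$ and $\zeta$, and acts on the other coordinates by
\begin{equation}\label{eq:scale}
\theta\mapsto e^{-2k}\theta,\qquad \beta\mapsto e^{2k}\beta,\qquad \xi_{i,j}\mapsto e^{(2i-q_j)k}\xi_{i,j}.
\end{equation}
Therefore
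\begin{equation}\label{eq:conj}
a_{-k}\Kak(e^{2k}R,\delta)\,a_k\subset\Kak(R,\delta)\qquad(k\ge0,\ R>1/\delta).
\end{equation}

The Lie algebra of $N$ is $\R\ba\oplus\mathfrak z\oplus\mathfrak n^+$, where $\mathfrak n^+$ is spanned by $\bu$ and the $\bx^{0,j}$. The subspace $\mathfrak n^+$ is an ideal of this algebra, and it commutes with $\bu$. Let $\bd=\kappa\ba+\bd_0+\bd_+$ be decomposed accordingly. Computing modulo this ideal, we find that for small $s$ and for $g$ near the identity,
\begin{equation}\label{eq:normalizer}
g\in U\exp(s\bd)\quad\Longrightarrow\quad \alpha(g)=\kappa s,\quad \zeta(g)=s\bd_0 .
\end{equation}

Let $\bv=\bu\wedge\ba\wedge\hat\bu$, let $V\subset\bigwedge^3\mathfrak g$ be the span of the $G$-orbit of $\bv$, and let $\pi$ be the representation of $G$ on $V$. The vector $\bv$ is fixed by $H$ and by $\exp\mathfrak z$. The map $\xi\mapsto d\pi(\xi)\bv$ is an $H$-equivariant embedding of $\mathfrak r$ in $V$. In particular $\pi|_H$ is nontrivial.

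\begin{Lemma}\label{lem:free}
The $U$-invariant set $\Xf=\{x:G_x\cap(N\cup H)=\{1\}\}$ is conull.
\end{Lemma}

\begin{proof}
Fix $\gamma\in\Gamma$. Consider the conditions that $\Ad(g\gamma g^{-1})$ preserves $\R\bu$, and that it preserves $\mathfrak h$. Each is analytic in $g$, so it holds on a null set or everywhere. If the first holds everywhere then so does the second, because $\mathfrak h$ is spanned by conjugates of $\bu$. It therefore suffices to show that $\Gamma\cap N_0$ is trivial, where $N_0$ is the normal core of the normalizer of $\mathfrak h$.

The group $N_0$ does not contain $H$, since otherwise its Lie algebra would contain $[\mathfrak h,\mathfrak r]=\mathfrak r$. So $N_0\cap H$ is central in $H$. It contains $[N_0,H]$, and $H$ is connected. Hence $N_0$ commutes with $H$.

Let $\gamma\in\Gamma\cap N_0$, and let $O$ be a neighborhood of $\gamma$ in $N_0$. The set $\{x:G_x\cap O\ne\emptyset\}$ is $U$-invariant and has nonempty interior, so it is conull. Shrinking $O$, we see that $\gamma$ fixes almost every point. Thus $\gamma=1$.
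\end{proof}

\subsection{Divergence of nearby orbits}

\begin{Lemma}\label{lem:transport}
There is $\delta_0>0$ such that if $g$ and $g'=u_{t'}gu_{-t}$ both lie in $B_{\delta_0}$, then
\[
\xi(g')=\Ad(u_t)\xi(g),\qquad \zeta(g')=\zeta(g),\qquad
\tfrac12|\alpha(g')-\alpha(g)|\le|t\beta(g)|\le3 .
\]
\end{Lemma}

\begin{proof}
Let $\operatorname{pr}:V\to\mathfrak r$ be an $H$-equivariant left inverse of $\xi\mapsto d\pi(\xi)\bv$, and put $F(\xi)=\operatorname{pr}(\pi(\exp(-\xi))\bv)$. This map is analytic and $H$-equivariant, and $F(\xi)=-\xi+O(\|\xi\|^2)$. Its local inverse is a power series $\sum P_k$, convergent on a ball about $0$. The homogeneous terms $P_k$ are $H$-equivariant polynomials.

Write $\xi=\xi(g)$ and $\xi'=\xi(g')$. From $\pi(g'^{-1})\bv=\pi(u_t)\pi(g^{-1})\bv$ we get $F(\xi')=\Ad(u_t)F(\xi)$. For small $\delta_0$, both $F(\xi)$ and $F(\xi')$ are in the ball of convergence. Therefore
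\[
\xi'=\sum P_k(\Ad(u_t)F(\xi))=\Ad(u_t)\xi .
\]

Let $h,h'$ be the factors $u_\theta\hat u_\beta a_\alpha$ of $g,g'$. It follows that
\[
h'^{-1}u_{t'}hu_{-t}=\exp(\zeta(g'))\exp(-\zeta(g)).
\]
This element is central in $H$, so by \eqref{eq:center} it belongs to a fixed finite set. It is also close to the identity, and so it is trivial when $\delta_0$ is small. Thus $\zeta(g')=\zeta(g)$ and $h'=u_{t'}hu_{-t}$. The lower right entries in $\PSL_2(\R)$ give
\[
e^{-\alpha(g')}=\bigl|e^{-\alpha(g)}-t\beta(g)e^{\alpha(g)}\bigr|,
\]
which implies the two inequalities.
\end{proof}

\begin{Lemma}\label{lem:poly}
Let $\delta\le\delta_0$, $g\in B_\delta$, $R\ge6D$ and $Q\ge1$. Let $\Theta\subset[-QR,QR]$ meet at least $R$ of the intervals $[n,n+1)$, $n\in\Z$. Suppose that for each $t\in\Theta$ there is $t'$ with $u_{t'}gu_{-t}\in B_{\delta_0}$. Then
\[
g\in\Kak(cQ^{-D}R,\delta)\qquad\text{and}\qquad|\beta(g)|\le12D/R .
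\]
\end{Lemma}

\begin{proof}
Choose $D+1$ points of $\Theta$ at mutual distances at least $R/2D$. One of them has absolute value at least $R/4D$, so Lemma~\ref{lem:transport} gives the bound on $\beta$. The coefficient of $\bx^{0,j}$ in $\Ad(u_t)\xi(g)$ is the polynomial $\sum_i\xi_{i,j}t^i/i!$, of degree at most $D$. By Lemma~\ref{lem:transport} it is bounded by $\delta_0$ at the chosen points. Lagrange interpolation gives $|\xi_{i,j}|\le CQ^DR^{-i}$. For $i\ge1$ and small $c$, this is at most $(cQ^{-D}R)^{-i}$.
\end{proof}

\section{Main Lemma}\label{sec:main}

\subsection{The gap lemma and the choice of $p$}
The next statement extends \cite[Lemma 9.1]{LW25}. Its proof is postponed to \S\ref{sec:gap}.

\begin{Lemma}[Gap lemma]\label{lem:gap}
There are $w\in(0,1/5]$, $\delta_1\in(0,\delta_0]$ and an almost everywhere finite measurable function $R_1$ on $X$ with the following property. Let $R\ge R_1(x)$, $g_1,g_2\in\Kak(R,\delta_1)$ and $|t|,|t'|\le R^{1+w}$. Then
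\[
u_{t'}g_1x=g_2u_tx\quad\Longrightarrow\quad u_{t'}g_1=g_2u_t .
\]
\end{Lemma}

From now on $\Kak(R)$ means $\Kak(R,\delta_1)$. We set
\begin{equation}\label{eq:constants}
\epsilon=\frac w{20D},\qquad p=\frac1{1+\epsilon},\qquad\text{so that}\quad(1-6D\epsilon)(1+w)>1+\epsilon .
\end{equation}
Let $\psi$ and $\tau$ satisfy the hypotheses of Theorem~\ref{thm:main} with this $p$.

\subsection{Good sets}
Whenever $\psi(y)\in\Xf$ and $\psi(T_ty)\in U\psi(y)$, define $\tau(y,t)$ by $\psi(T_ty)=u_{\tau(y,t)}\psi(y)$. This function is measurable and satisfies the cocycle identity where it is defined. For integer $t$ it agrees a.e.\ with the Birkhoff sum of $\tau$.

Let $\Lambda$ be $\Z$ with counting measure or $\R$ with Lebesgue measure. In both cases we denote the measure by $|\cdot|$.

\begin{Definition}
A compact set $K\subset Y$ is \textbf{$\Lambda$-good} if $\psi|_K$ is continuous, $\psi(K)\subset\Xf$, $R_1\circ\psi$ is bounded on $K$, and there is $M$ such that for all $y\in K$:
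\begin{enumerate}
\item[(G1)] if $t\in\Lambda$ and $T_ty\in K$, then $\tau(y,t)$ is defined and $|\tau(y,t)|\le M(1+|t|)^{1+\epsilon}$;
\item[(G2)] $|\{t\in\Lambda:T_ty\in K,\ \tau(y,t)\in I\}|\le M$ for every interval $I$ of length one.
\end{enumerate}
We say that $\psi$ is \textbf{$\Lambda$-tame} if there are $\Lambda$-good sets of measure arbitrarily close to $1$.
\end{Definition}

A compact subset of a good set is good.

\begin{Lemma}\label{lem:Ztame}
The map $\psi$ is $\Z$-tame.
\end{Lemma}

\begin{proof}
Since $p<1$, the quantity $|\tau(y,n)|^p$ is at most the corresponding Birkhoff sum of $|\tau|^p$. By the ergodic theorem, $|\tau(y,n)|\le C(y)|n|^{1+\epsilon}$ for a.e.\ $y$ and all $n\in\Z$.

The number of visits of a skew product orbit to $Y\times[-2,2]$ has integral $4$ over a fundamental domain. So for a.e.\ $y$, only finitely many $n$ satisfy $|\tau(y,n)|\le1$.

By Lusin's theorem and $\psi_*\nu\ll m$, there is a compact set $K$ of measure close to $1$ on which these two bounds are uniform and the conditions preceding (G1) hold. To check (G2), note that if $n_0$ and $n$ are two of the times being counted, then $|\tau(T_{n_0}y,n-n_0)|\le1$.
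\end{proof}

For a $\Lambda$-good set $K$, let $K^*$ consist of those $y\in K$ for which
\[
|\{t\in\Lambda\cap[0,L):T_ty\notin K\}|\le L/100\qquad\text{for all positive }L\in\Lambda .
\]
By the maximal ergodic theorem, $\nu(Y\setminus K^*)\le101\,\nu(Y\setminus K)$.

If $y,y'\in K$ are close enough, there is a unique element $g(y,y')$ near the identity with
\[
\psi(y')=g(y,y')\psi(y).
\]
It is continuous in $(y,y')$, and it tends to $1$ uniformly as the distance between $y$ and $y'$ tends to $0$.

\subsection{Statement and proof}

\begin{Lemma}[Main Lemma]\label{lem:main}
Let $K$ be $\Lambda$-good. There are a neighborhood $O$ of the identity in $\bS$ and constants $c,C,L_0$ such that the following holds. Let $y,y'\in K^*$ and $L\ge L_0$. If $\Lambda=\Z$, put $t'=t$. If $\Lambda=\R$, let $t\mapsto t'$ be a $C^1$ function on $[0,L]$ that vanishes at $0$ and has derivative in $[1/2,2]$. Suppose that
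\[
T_{t'}y'\in O\,T_ty\qquad\text{for all }t\in\Lambda\cap[0,L].
\]
Then $g=g(y,y')$ has the following properties.
\begin{enumerate}
\item[(a)] $g\in\Kak(cL^{1-D\epsilon})$ and $|\beta(g)|\le C/L$.
\item[(b)] For some $t\in\Lambda\cap[L/4,L]$, both $T_ty$ and $T_{t'}y'$ lie in $K$, and
\[
g(T_ty,T_{t'}y')=u_{\tau(y',t')}\,g\,u_{-\tau(y,t)} .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main} assuming Lemma~\ref{lem:gap}]
Let $E$ be the set of $t\in\Lambda\cap[0,L]$ with $T_ty,T_{t'}y'\in K$. By the definition of $K^*$, we have $0\in E$ and $|E\cap[0,\ell)|\ge0.95\ell$ for every integer $\ell\le L$.

For $t\in E$ put $x_t=\psi(T_ty)$ and $g_t=g(T_ty,T_{t'}y')$. We take $O$ so small that $g_t\in B_{\delta_1}$. For $s,t\in E$, put
\[
\Delta=\tau(y,t)-\tau(y,s),\qquad\Delta'=\tau(y',t')-\tau(y',s').
\]
Then
\begin{equation}\label{eq:return}
u_{\Delta'}g_sx_s=g_tu_\Delta x_s,\qquad|\Delta|,|\Delta'|\le M(1+2|t-s|)^{1+\epsilon}.
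\end{equation}
Write $s\sim t$ if $u_{\Delta'}g_s=g_tu_\Delta$ holds in $G$. Equivalently, the element $u_{-\tau(y',t')}g_tu_{\tau(y,t)}$ is the same for $s$ and for $t$. This element takes $\psi(y)$ to $\psi(y')$. So $\sim$ is an equivalence relation with countably many measurable classes.

\smallskip
\emph{Step 1: long intervals.} We claim that if $\ell_0$ is large, then in any interval $I$ of length $\ell\ge\ell_0$ at most one class has measure at least $\ell^{1-\epsilon}$.

Let $s\in I$ belong to such a class. As $t$ runs over the part of the class inside $I$, the numbers $\Delta$ meet at least $\ell^{1-\epsilon}/M$ unit intervals, by (G2). Moreover $u_{\Delta'}g_su_{-\Delta}=g_t\in B_{\delta_1}$. Lemma~\ref{lem:poly}, with $Q=C\ell^{2\epsilon}$, gives
\[
g_s\in\Kak(c\ell^{1-(2D+1)\epsilon})\subset\Kak(R),\qquad R=\ell^{1-6D\epsilon}.
\]
If $t\in I$ also belongs to a class of this size, then $g_t\in\Kak(R)$ as well. By \eqref{eq:constants} and \eqref{eq:return}, $|\Delta|,|\Delta'|\le R^{1+w}$. Lemma~\ref{lem:gap} now gives $s\sim t$, proving the claim.

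The threshold $\ell_0$ does not depend on $O$. We fix it to be a power of $2$, so large that also $\sum_{2^k>\ell_0}2^{-k\epsilon}\le0.05$.

\smallskip
\emph{Step 2: short intervals.} If $O$ is small enough, then $|t-s|\le\ell_0$ implies $s\sim t$.

Otherwise, shrinking $O$ gives a sequence of nontrivial elements $u_{-\Delta}g_t^{-1}u_{\Delta'}g_s$ fixing points of $\psi(K)$, with $\Delta,\Delta'$ bounded and $g_s,g_t\to1$. A subsequence converges to an element of $U$ fixing a point of $\psi(K)\subset\Xf$. So the limit is the identity. This is impossible, since the injectivity radius is bounded below on the compact set $\psi(K)$.

\smallskip
\emph{Step 3: one class dominates.} For a dyadic interval $I=[j2^k,(j+1)2^k)$, let $d(I)$ be $|E\cap I|$ minus the largest measure of a class in $I$. By Step 2, $d(I)=0$ if $2^k\le\ell_0$.

Suppose that $2^k>\ell_0$, and let $I_1,I_2$ be the halves of $I$. Either their largest classes agree, or by Step 1 one of these has measure less than $2^{k(1-\epsilon)}$ in $I$. In both cases
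\[
d(I)\le d(I_1)+d(I_2)+2^{k(1-\epsilon)} .
\]
By induction, $d(I)\le0.05\cdot2^k$.

Thus for every power of two $\ell\le L$, some class has measure at least $0.9\ell$ in $[0,\ell)$. The classes obtained for $\ell$ and $2\ell$ intersect, so they coincide. For $\ell=\ell_0$ this is the class of $0$, and hence it is the class of $0$ for every larger $\ell$.

Now take $\ell\in(L/2,L]$. The class of $0$ contains a time in $[\ell/2,\ell)$, which proves (b). On this class the numbers $\tau(y,t)$ meet at least $0.9\ell/M$ unit intervals, and they are bounded by $CL^{1+\epsilon}$. Lemma~\ref{lem:poly}, with $Q=CL^\epsilon$, proves (a).
\end{proof}

\section{Proof of the gap lemma}\label{sec:gap}

\subsection{The exceptional set}
We use the following consequence of \cite[Proposition 3.4]{KM98}. Given a finite dimensional space of real analytic functions near a point of $\R^D$, there are a closed ball $\Omega$ about that point and $C,\sigma>0$ such that every nonzero $F$ in the space satisfies
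\[
\vol\{\omega\in\Omega:|F(\omega)|\le\rho\sup\nolimits_\Omega|F|\}\le C\rho^{\sigma}\qquad(\rho>0).
\]
Apply this near $1\in G$ to the span of the functions $\omega\mapsto\|P\pi(\omega^{-1})\bv\|^2$, where $P\in\operatorname{End}(V)$. By analyticity the vectors $\pi(\omega^{-1})\bv$, $\omega\in\Omega$, span $V$. So $\sup_\Omega\|P\pi(\omega^{-1})\bv\|$ is a norm on $\operatorname{End}(V)$. For $P\ne0$ we obtain
\begin{equation}\label{eq:remez}
\vol\{\omega\in\Omega:\|P\pi(\omega^{-1})\bv\|\le\rho\|P\|\}\le C\rho^{2\sigma}.
\end{equation}

Fix a compact symmetric neighborhood of $1$ in $G$ that contains $u_t$ and $a_t$ for $|t|\le1$, and measure word length with respect to it. Since $u_t=a_su_{\pm1}a_{-s}$ when $e^{2s}=|t|$, the length of $u_t$ is at most $3+\log^+|t|$. Let $\Gamma_n$ be the set of elements of $\Gamma$ of length at most $11wn$. The volume of balls grows at most exponentially, so $\#\Gamma_n\le Ce^{C_1wn}$, with $C_1$ independent of $w$.

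Let $E_n$ be the set of $\omega\in\Omega$ such that, for some $\gamma\in\Gamma_n$,
\[
\|\pi(\gamma)-1\|\ge e^{-n/4}\qquad\text{and}\qquad\|(\pi(\gamma)-1)\pi(\omega^{-1})\bv\|\le e^{-n/2}.
\]
By \eqref{eq:remez}, $\vol(E_n)\le Ce^{(C_1w-\sigma/2)n}$. We require $C_1w<\sigma/2$. Then for a.e.\ $x$, the Borel--Cantelli lemma gives $a_{-n}x\notin E_n\Gamma$ for all large $n$.

By ergodicity, $a_{-n}x\in\Omega\Gamma$ for a set of $n$ of positive density. Hence for a.e.\ $x$ and all sufficiently large $R$ there is an integer $n$ with
\begin{equation}\label{eq:choice}
R^{1-w}\le e^{2n}\le R,\qquad a_{-n}x=\omega\Gamma,\qquad\omega\in\Omega\setminus E_n .
\end{equation}
We choose $R_1(x)$ so that this holds for $R\ge R_1(x)$, and so that $n$ is large enough for the estimates below.

\subsection{Proof of Lemma~\ref{lem:gap}}
Let $x,R,g_1,g_2,t,t'$ be as in the lemma, and take $n,\omega$ from \eqref{eq:choice}. The element $u_{-t}g_2^{-1}u_{t'}g_1$ fixes $x$. Conjugating by $a_{-n}$, we get $\gamma\in\Gamma$ with
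\[
\omega\gamma\omega^{-1}=u_{-\bar t}\,\bar g_2^{-1}u_{\bar t'}\,\bar g_1,\qquad
\bar g_i=a_{-n}g_ia_n,\qquad|\bar t|,|\bar t'|\le R^{2w}\le e^{5wn}.
\]
We must show that $\gamma=1$.

By \eqref{eq:scale}, $\bar g_i=h_iz_i\exp(\bar\xi_i)$, where $h_i$ lies in the image of a fixed compact subset of $\bS$, $z_i=\exp(\zeta(g_i))$, and $\|\bar\xi_i\|\le Ce^{-n}$. In particular $\gamma\in\Gamma_n$. Move the factor $\exp(-\bar\xi_2)$ to the right. This gives
\[
\omega\gamma\omega^{-1}=hzb,\qquad h=u_{-\bar t}h_2^{-1}u_{\bar t'}h_1,\qquad z=z_2^{-1}z_1,
\]
where $b$ is within $Ce^{(C_2w-1)n}$ of the identity and $\|\pi(h)\|\le Ce^{C_2wn}$. Here $C_2$ is independent of $w$, because $\Ad(u_t)$ and $\pi(u_t)$ are polynomials in $t$. We require $2C_2w<1/2$, and this completes the choice of $w$.

Since $hz$ fixes $\bv$,
\[
\|(\pi(\gamma)-1)\pi(\omega^{-1})\bv\|=\|\pi(\omega^{-1}hz)(\pi(b)\bv-\bv)\|\le e^{-n/2}.
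\]
As $\omega\notin E_n$, we conclude that $\|\pi(\gamma)-1\|<e^{-n/4}$. The elements $z$ and $b$ are within $O(\delta_1)$ of the identity. Hence $\pi(h)$ is within $O(\delta_1)$ of the identity too.

The representation $\pi|_H$ is nontrivial, so its image is a closed subgroup isomorphic to $\SL_2(\R)$ or $\PSL_2(\R)$. Therefore $h=z_0h_0$, where $h_0$ is the image of an element of $\bS$ within $O(\delta_1)$ of the identity, and $z_0$ is central in $H$ with $\pi(z_0)=1$. By \eqref{eq:center}, $z_0$ belongs to a fixed finite set.

Since $\mathfrak r$ embeds in $V$, the map $\Ad(z_0)$ is trivial on $\mathfrak r$. It is also trivial on $\mathfrak h\oplus\mathfrak z$. So $z_0$ is central in $G$, and
\[
\gamma=z_0\,\omega^{-1}h_0zb\,\omega
\]
is within $O(\delta_1)$ of $z_0$. For small $\delta_1$, the discreteness of $\Gamma$ forces $\gamma=z_0$. A central element of $\Gamma$ acts trivially on $X$, so $\gamma=1$. \qed

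\section{Compatibility with the triangular subgroup}\label{sec:compat}

The same argument will be used twice, so we set
\[
(q_s,\hat q_r)=(T_s,A_r)\ \text{ if }\Lambda=\Z,\qquad
(q_s,\hat q_r)=(A_s,\hat T_r)\ \text{ if }\Lambda=\R .
\]

\begin{Proposition}\label{prop:compat}
Suppose that $\psi$ is $\Lambda$-tame. There are $\bd=\kappa\ba+\bd_+$, with $\bd_+\in\mathfrak n^+$, and a conull set $Y_0$ such that
\begin{equation}\label{eq:compat}
\psi(q_sy)\in U\exp(s\bd)\psi(y)\qquad\text{whenever }y,q_sy\in Y_0 .
\end{equation}
If $\kappa\ne0$, there are $r_0>0$ and a subset $K_0$ of a good set, with $\nu(K_0)>0.9$, such that the following holds. If $y,\hat q_ry\in K_0$ and $0<|r|\le r_0$, then $g=g(y,\hat q_ry)$ satisfies
\begin{equation}\label{eq:beta}
g\in\Kak(c|r|^{-1+D\epsilon}),\qquad c|r|^{1+\epsilon}\le|\beta(g)|\le C|r| .
\end{equation}
\end{Proposition}

\begin{proof}
\emph{Step 1: a homomorphism into $N/U$.} Let $K_1$ be a good set with $\nu(K_1)>1-10^{-6}$. We have $T_{t'}q_s=q_sT_t$, where $t'=t$ if $\Lambda=\Z$ and $t'=e^{2s}t$ if $\Lambda=\R$. For small $s$, Lemma~\ref{lem:main}(a) thus applies with every large $L$. It gives
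\begin{equation}\label{eq:inN}
g(y,q_sy)\in N\qquad\text{whenever }y,q_sy\in K_1^* .
\end{equation}

For a.e.\ $y$, the point $\psi(T_1y)$ lies in $U\psi(y)$, and $\psi(q_sT_1y)$ lies in $U\psi(q_sy)$. So the set of $y$ with $\psi(q_sy)\in N\psi(y)$ is $T_1$-invariant. For small $s$ it has positive measure, and hence it is conull. The element of $N$ involved is unique by Lemma~\ref{lem:free}. Its class in $N/U$ is $T_1$-invariant, so it is a.e.\ equal to a constant $\rho(s)$.

By composition, $\rho$ extends to a homomorphism $\R\to N/U$ with $\psi(q_sy)\in\rho(s)\psi(y)$ a.e. It is continuous, since $g(y,q_sy)\to1$ uniformly as $s\to0$. Hence $\rho(s)=U\exp(s\bd)$ for some $\bd=\kappa\ba+\bd_0+\bd_+$ in the Lie algebra of $N$.

Let $Y_0$ be the conull set of $y\in\psi^{-1}(\Xf)$ for which $\psi(q_{s_1}y)\in\rho(s_1)\psi(y)$ for almost every $s_1$. If $y,q_sy\in Y_0$, then for almost every $s_1$,
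\[
\psi(q_{s_1+s}y)\in\rho(s_1+s)\psi(y)\cap\rho(s_1)\psi(q_sy).
\]
This proves \eqref{eq:compat}, except that we must still show $\bd_0=0$.

\smallskip
\emph{Step 2: shearing.} Choose a compact set $K_2\subset K_1^*\cap Y_0$ with $\nu(K_2^*)>0.9$, and put $K_0=K_2^*$. There is an identity
\[
T_{t'}\hat q_r=\hat q_{r'}q_sT_t .
\]
For $\Lambda=\R$ it is \eqref{eq:shear}. For $\Lambda=\Z$ it holds with $t'=t$, $r'=r$ and $s=-(1-e^{-2r})t$. In both cases, if $r$ and $rt$ are small, then $|r'|\le2|r|$ and $|rt|/2\le|s|\le3|rt|$.

Fix a small $s_0>0$. For all small $r\ne0$, Lemma~\ref{lem:main} then applies to the good set $K_2$ and to any pair $y,\hat q_ry\in K_0$, with $L=s_0/|r|$. Part (a) gives all of \eqref{eq:beta} except the lower bound. We also take $s_0$ so small that \eqref{eq:normalizer} and \eqref{eq:inN} hold for $|s|\le3s_0$.

Consider any sequences $r_n\to0$ and $y_n$ with $r_n\ne0$ and $y_n,\hat q_{r_n}y_n\in K_0$. Such sequences exist because $\nu(K_0)>1/2$. The elements $g_n=g(y_n,\hat q_{r_n}y_n)$ tend to $1$. Part (b) of Lemma~\ref{lem:main} provides times $t_n$ and points
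\[
\bar y_n=T_{t_n}y_n\in K_2,\qquad
\bar y_n'=\hat q_{r_n'}q_{s_n}\bar y_n\in K_2,\qquad
s_0/8\le|s_n|\le3s_0,
\]
such that $g_n'=g(\bar y_n,\bar y_n')$ belongs to $Ug_nu_{-\tau(y_n,t_n)}$.

Pass to a subsequence along which $\bar y_n\to\bar y$ and $s_n\to s$. Then $\bar y,q_s\bar y\in K_2$ and $g_n'\to g(\bar y,q_s\bar y)$. By \eqref{eq:inN}, \eqref{eq:compat} and freeness, this limit lies in $U\exp(s\bd)$. So \eqref{eq:normalizer} gives
\[
\zeta(g_n')\to s\bd_0,\qquad\alpha(g_n')\to\kappa s .
\]
By Lemma~\ref{lem:transport}, $\zeta(g_n')=\zeta(g_n)\to0$. Hence $\bd_0=0$.

If $\kappa\ne0$, the same lemma gives $|\tau(y_n,t_n)\beta(g_n)|\ge|\kappa|s_0/20$ for large $n$. By (G1), $|\beta(g_n)|\ge c|r_n|^{1+\epsilon}$ along the subsequence, with $c$ independent of the sequences. As the sequences were arbitrary, the lower bound in \eqref{eq:beta} holds for some $r_0>0$.
\end{proof}

\subsection{From the time one map to the flow}

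\begin{Proposition}\label{prop:Rtame}
The map $\psi$ is $\R$-tame.
\end{Proposition}

\begin{proof}
Apply Proposition~\ref{prop:compat} with $\Lambda=\Z$. Since $\psi(T_1y)\in U\psi(y)$, we have $\exp\bd\in U$. This element acts on $\bu$ by $e^{2\kappa}$, so $\kappa=0$ and $\bd\in\mathfrak n^+$. Write $\exp\bd=u_t$. Then $\exp(\bd-t\bu)=1$. Conjugation by $a_{-n}$ contracts $\mathfrak n^+$, and $\exp$ is injective near $0$, so $\bd=t\bu$. Thus $\tau(y,t)$ is defined whenever $y,T_ty\in Y_0$.

Let $K'\subset Y_0$ be a $\Z$-good set of measure close to $1$. By Markov's inequality there are $M'$ and a compact set $K\subset K'$, still of measure close to $1$, such that for every $y\in K$ the set
\[
\Sigma(y)=\{s\in[0,1):T_sy\in K',\ |\tau(y,s)|\le M'\}
\]
has measure greater than $1/2$. If $y,T_ty\in K$, we can choose $s_1\in\Sigma(y)$ and $s_2\in\Sigma(T_ty)$ with $n=t+s_2-s_1\in\Z$. Then
\[
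\tau(y,t)=\tau(y,s_1)+\tau(T_{s_1}y,n)-\tau(T_ty,s_2),
\]
which gives (G1). By (G2) for $K'$, each coset of $\Z$ contains at most $M$ of the times counted in (G2) for $K$. Integrating over the cosets gives (G2).
\end{proof}

\subsection{The diagonal flow}

\begin{Proposition}\label{prop:diag}
There is $g_0\in\exp\mathfrak n^+$ such that for every $s$ and a.e.\ $y$,
\[
g_0^{-1}\psi(A_sy)\in Ua_s\,g_0^{-1}\psi(y).
\]
\end{Proposition}

\begin{proof}
Apply Proposition~\ref{prop:compat} with $\Lambda=\R$. We first show that $\kappa=1$.

Consider the measure preserving flow $\tilde T_t(y,z)=(T_ty,z+\tau(y,t))$ on $Y\times\R$. Call a function $F\ge0$ \emph{normalized} if $\int_\R F\circ\tilde T_t\,dt=1$ a.e. Any two normalized functions have the same integral, because
\[
\int F_1=\int_\R\int F_1\cdot F_2\circ\tilde T_t\ dt
=\int_\R\int F_1\circ\tilde T_{-t}\cdot F_2\ dt=\int F_2 .
\]
The indicator $F$ of a fundamental domain for $\tilde T_1$ is normalized. Since $\tau$ is cofinite, $0<\int F<\infty$.

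Write $\psi(A_1y)=u_{k(y)}\exp(\bd)\psi(y)$, and put $\tilde A(y,z)=(A_1y,e^{2\kappa}z+k(y))$. The map $(y,z)\mapsto u_{-z}\psi(y)$ is $\tilde T_t$-invariant, and it intertwines $\tilde A$ with $\exp\bd$. By freeness, $\tilde A\tilde T_t=\tilde T_{e^2t}\tilde A$. So $e^2F\circ\tilde A$ is normalized. Its integral is $e^{2-2\kappa}\int F$, and hence $\kappa=1$.

The eigenvalues of $\operatorname{ad}\ba$ on $\mathfrak n^+$ are positive. We can therefore remove the components of $\bd_+$ by conjugation, starting with the lowest eigenvalue. This yields $g_0\in\exp\mathfrak n^+$ with $\bd=\Ad(g_0)\ba$. Since $g_0$ commutes with $U$, the proposition follows.
\end{proof}

The map $g_0^{-1}\psi$ satisfies the hypotheses of Theorem~\ref{thm:main}, with the same $\tau$. From now on we call it $\psi$. We let $K_0$ be the set given for this map by Proposition~\ref{prop:compat}, with $\Lambda=\R$ and $\kappa=1$.

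\section{Renormalization}\label{sec:renorm}

Define measurable functions $J_s$ by $\psi(A_sy)=a_su_{J_s(y)}\psi(y)$. Almost everywhere,
\begin{equation}\label{eq:J}
J_{s+s'}(y)=J_s(y)+e^{-2s}J_{s'}(A_sy).
\end{equation}

\subsection{The packing estimate}

\begin{Lemma}\label{lem:packing}
For all integers $k\ge1$ and all $R\ge e^k$,
\[
\nu\{y\in K_0\cap A_{-k}K_0:|J_k(y)|\ge R\}\le CR^{-2\epsilon}.
\]
\end{Lemma}

\begin{proof}
Let $\mathcal S$ be the set of $y\in K_0\cap A_{-k}K_0$ at which $J_k$ is defined and $R\le|J_k(y)|<2R$. By dyadic summation, it suffices to prove $\nu(\mathcal S)\le R^{-2\epsilon}$ when $R$ exceeds a constant independent of $k$.

We claim that there is no pair $y,\ y'=\hat T_ry$ in $\mathcal S$ with
\[
R^{-1+2\epsilon}\le|r|\le R^{-1+4\epsilon}.
\]
Suppose there is one, and put $R'=R^{1-6D\epsilon}$. By \eqref{eq:beta}, $g_1=g(y,y')$ lies in $\Kak(R')$. The points $A_ky$ and $A_ky'=\hat T_{e^{-2k}r}A_ky$ are also in $K_0$. Since $e^k\le R$,
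\[
c\,(e^{2k}/|r|)^{1-D\epsilon}\ge c\,e^{2k}R^{1-(3D+4)\epsilon}\ge e^{2k}R' .
\]
So \eqref{eq:beta} and \eqref{eq:conj} show that $g_2=a_{-k}\,g(A_ky,A_ky')\,a_k$ lies in $\Kak(R')$ too.

Computing $a_{-k}\psi(A_ky')$ in two ways gives
\[
u_{J_k(y')}\,g_1\psi(y)=g_2\,u_{J_k(y)}\psi(y).
\]
By \eqref{eq:constants} we have $2R\le R'^{1+w}$, and $R_1\circ\psi$ is bounded on $K_0$. Lemma~\ref{lem:gap} therefore yields $g_2=u_{J_k(y')}g_1u_{-J_k(y)}$. Lemma~\ref{lem:transport} then gives $R|\beta(g_1)|\le3$. On the other hand, \eqref{eq:beta} gives
\[
R|\beta(g_1)|\ge cR^{1-(1-2\epsilon)(1+\epsilon)}\ge cR^{\epsilon}.
\]
For large $R$ this is a contradiction, and the claim is proved.

Consequently, for every $y\in Y$, the set of $r\in[0,R^{-1+4\epsilon}]$ with $\hat T_ry\in\mathcal S$ has diameter at most $R^{-1+2\epsilon}$. Integrating over $y$ and using the invariance of $\nu$, we get $R^{-1+4\epsilon}\nu(\mathcal S)\le R^{-1+2\epsilon}$.
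\end{proof}

\subsection{The limit map}

\begin{Proposition}\label{prop:limit}
There is a measurable $J:Y\to\R$ such that $\phi(y)=u_{J(y)}\psi(y)$ satisfies $\phi\circ A_s=a_s\phi$ a.e., for every $s$.
\end{Proposition}

\begin{proof}
Consider the set of $y$ for which there is $k\in\{1,\dots,n\}$ with
\[
A_ny\in K_0,\qquad A_{n+k}y\in K_0,\qquad|J_k(A_ny)|\ge e^n .
\]
By Lemma~\ref{lem:packing} its measure is at most $Cne^{-2\epsilon n}$. So a.e.\ $y$ belongs to only finitely many of these sets.

Let $n_1<n_2<\cdots$ be the positive integers $n$ with $A_ny\in K_0$. By the ergodic theorem, $n_{i+1}\le2n_i$ for large $i$. Hence \eqref{eq:J} gives
\[
|J_{n_{i+1}}(y)-J_{n_i}(y)|\le e^{-2n_i}e^{n_i}=e^{-n_i}
\]
for large $i$. Thus $J(y)=\lim_iJ_{n_i}(y)$ exists a.e. By \eqref{eq:J} it satisfies $J=J_1+e^{-2}J\circ A_1$, which says that $\phi\circ A_1=a_1\phi$.

For real $s$, write $\phi(A_sy)=a_su_{k(y)}\phi(y)$. Since $A_s$ commutes with $A_1$, we have $k\circ A_1=e^2k$. But $k\circ A_1$ and $k$ have the same distribution, so $k=0$.
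\end{proof}

Note that $\phi(y)\in\Xf$ for a.e.\ $y$, since $\Xf$ is $U$-invariant.

\begin{Proposition}\label{prop:opposite}
There is $b_0\in\R$ such that $\phi\circ\hat T_r=\hat u_{b_0r}\phi$ a.e., for every $r$.
\end{Proposition}

\begin{proof}
Choose $K\subset K_0$ with $\nu(K)>1/2$ on which $J$ is bounded. Fix $r\ne0$ and put $y'=\hat T_ry$. By the ergodic theorem, for a.e.\ $y$ there are infinitely many integers $n>0$ with $A_ny,A_ny'\in K$. For large such $n$, put $g_n=g(A_ny,A_ny')$. Proposition~\ref{prop:limit} gives
\[
\phi(y')=u_{e^{-2n}J(A_ny')}\,(a_{-n}g_na_n)\,u_{-e^{-2n}J(A_ny)}\,\phi(y).
\]
The outer factors tend to $1$, and so does $g_n$. Apply \eqref{eq:beta} with $e^{-2n}r$ in place of $r$. We get $e^{2n}|\beta(g_n)|\le C|r|$ and
\[
e^{(2i-q_j)n}|\xi_{i,j}(g_n)|=O_r\bigl(e^{-q_jn+2D\epsilon in}\bigr)\longrightarrow0 .
\]
By \eqref{eq:scale}, a subsequence of $a_{-n}g_na_n$ converges to some $\hat u_b$ with $|b|\le C|r|$. Thus
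\[
\phi(\hat T_ry)=\hat u_{b(y,r)}\phi(y),\qquad|b(y,r)|\le C|r|,
\]
with $C$ independent of $r$.

By freeness, $b$ is a uniquely determined measurable cocycle over $\hat T$. The mean ergodic theorem shows that $b(\cdot,r)/r$ converges in $L^1$ to a constant $b_0$ as $|r|\to\infty$. By Proposition~\ref{prop:limit}, $b(y,r)=e^{-2n}b(A_{-n}y,e^{2n}r)$. Letting $n\to\infty$ gives $b(y,r)=b_0r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and of its corollaries}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\phi(T_ty)=u_{\sigma(y,t)}\phi(y)$, where $\sigma(y,t)=\tau(y,t)+J(T_ty)-J(y)$. Fix $t\ne0$, and choose $r$ with $0<rt<1$. Apply $\phi$ to both sides of \eqref{eq:shear}. By Propositions~\ref{prop:limit} and~\ref{prop:opposite} and by freeness, for a.e.\ $y$ the identity
\[
u_{\sigma(\hat T_ry,t')}\,\hat u_{b_0r}=\hat u_{b_0r'}\,a_s\,u_{\sigma(y,t)}
\]
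holds in $H$. Comparing bottom rows in $\PSL_2(\R)$, we find
\[
(b_0r,\ 1)=\pm\bigl(b_0r,\ b_0r\,\sigma(y,t)+1-rt\bigr).
\]
This is impossible if $b_0=0$. So $b_0\ne0$, the sign is $+$, and $\sigma(y,t)=\lambda t$ with $\lambda=1/b_0$. This proves the three equivariance relations. The original map is $u_{f}g_0\phi$, with $f=-J$.

It remains to see that $\phi$ preserves measure. Let $B\subset X$ be a Borel set. The set of points whose time averages of $1_B$ under $u_{\lambda t}$ tend to $m(B)$ is conull and $U$-invariant. It contains $\psi(y)$ for a.e.\ $y$, and hence it contains $\phi(y)$. Integrating these averages against the $U$-invariant measure $\phi_*\nu$ gives $\phi_*\nu(B)=m(B)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flows}]
We have $\Psi(T_ty)=S_{\tau(y,t)}\Psi(y)$ with $\tau(y,t)=\int_0^t\chi(T_sy)\,ds$. The function $\tau(\cdot,1)$ is positive and integrable, so it is cofinite and in $L^p$. Apply Theorem~\ref{thm:main} to the composition of $\Psi$ with the factor map onto $X$. By freeness,
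\[
\tau(y,t)=\lambda t+f(T_ty)-f(y),
\]
and $\lambda=\int\chi\,d\nu$ by the ergodic theorem. So $\Phi(y)=S_{-f(y)}\Psi(y)$ intertwines $T_t$ with $S_{\lambda t}$. It preserves measure, by the argument that ended the previous proof.

Suppose that $\Psi$ is invertible. After discarding invariant null sets, we may assume that both flows are free, that $\Psi$ induces a bijection between their sets of orbits, and that $\Phi$ is equivariant everywhere and induces the same bijection. Then $\Phi$ is a bijection. Finally, $T_t$ is isomorphic to $T_{t/\lambda}$ by an element of the flow $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maps}]
In case (a), Theorem~\ref{thm:main} applies directly. In case (b), let $\psi_0:B\to B'$ be the isomorphism. Put $\psi(y)=\psi_0(T_ny)$, where $n\ge0$ is least with $T_ny\in B$. Then $\tau$ vanishes off $B$, and on $B$ it is the return time of $\psi_0(y)$ to $B'$. By Kac's formula, $\int\tau\,d\nu=\nu(B)/m(B')$. So the theorem applies, and $\lambda$ equals this ratio.

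In both cases $\tau=\lambda+f\circ T_1-f$ takes integer values. Hence $e^{2\pi if}$ is an eigenfunction of $T_1$. By weak mixing, $\lambda\in\Z$ and $f$ is constant modulo $1$. Subtracting a constant, we may take $f$ to be integer valued.

The map $\Phi(y)=u_{-f(y)}\psi(y)$ preserves measure and satisfies $\Phi\circ T_1=u_\lambda\Phi$. Off an invariant null set, it is injective on each $T_1$-orbit and, like $\psi$, sends distinct $T_1$-orbits into distinct $u_1$-orbits. So $\Phi$ is an isomorphism. For a.e.\ $y$ we can therefore write $u_1\Phi(y)=\Phi(y')$, and necessarily $y'=T_ny$ for some $n\in\Z$. This gives $n\lambda=1$, so $\lambda=\pm1$. In case (b) we have $\lambda>0$, and thus $\nu(B)=m(B')$. For the last assertion, take $Y=B=X$.
\end{proof}

\begin{thebibliography}{CJLT23}
\bibitem[AFR22]{AFR22} M. Artigiani, L. Flaminio and D. Ravotti, \emph{On rigidity properties of time-changes of unipotent flows}, arXiv:2209.01253.
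\bibitem[Bel68]{Bel68} R. M. Belinskaya, \emph{Partitions of Lebesgue space in trajectories defined by ergodic automorphisms}, Funct. Anal. Appl. 2 (1968).
\bibitem[CJLT23]{CJLT23} A. Carderi, M. Joseph, F. Le Ma\^itre and R. Tessera, \emph{Belinskaya's theorem is optimal}, Fund. Math. 263 (2023).
\bibitem[CP26]{CP26} C. Correia and S. Petrakos, \emph{Quantitative orbit equivalence for rank-one systems}, arXiv:2609.24820.
\bibitem[Dye59]{Dye59} H. A. Dye, \emph{On groups of measure preserving transformations. I}, Amer. J. Math. 81 (1959).
\bibitem[Fel76]{Fel76} J. Feldman, \emph{New $K$-automorphisms and a problem of Kakutani}, Israel J. Math. 24 (1976).
\bibitem[Kat77]{Kat77} A. Katok, \emph{Monotone equivalence in ergodic theory}, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977).
\bibitem[KM98]{KM98} D. Kleinbock and G. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998).
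\bibitem[KVW21]{KVW21} A. Kanigowski, K. Vinhage and D. Wei, \emph{Kakutani equivalence of unipotent flows}, Duke Math. J. 170 (2021).
\bibitem[LW25]{LW25} E. Lindenstrauss and D. Wei, \emph{Time change rigidity for unipotent flows}, arXiv:2502.08081.
\bibitem[Moo80]{Moo80} C. C. Moore, \emph{The Mautner phenomenon for general unitary representations}, Pacific J. Math. 86 (1980).
\bibitem[NW26]{NW26} H.-H. Nguyen and D. Wei, \emph{Rigidity of time changes of $\mathfrak{sl}_2$-induced unipotent flows on finite volume quotients}, arXiv:2611.15182.
\bibitem[ORW82]{ORW82} D. Ornstein, D. Rudolph and B. Weiss, \emph{Equivalence of measure preserving transformations}, Mem. Amer. Math. Soc. 37 (1982), no. 262.
\bibitem[Rat78]{Rat78} M. Ratner, \emph{Horocycle flows are loosely Bernoulli}, Israel J. Math. 31 (1978).
\bibitem[Rat79]{Rat79} M. Ratner, \emph{The Cartesian square of the horocycle flow is not loosely Bernoulli}, Israel J. Math. 34 (1979).
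\bibitem[Rat86]{Rat86} M. Ratner, \emph{Rigidity of time changes for horocycle flows}, Acta Math. 156 (1986).
\bibitem[Rat90]{Rat90} M. Ratner, \emph{On measure rigidity of unipotent subgroups of semisimple groups}, Acta Math. 165 (1990).
\bibitem[Tan22]{Tan22} S. Tang, \emph{New time-changes of unipotent flows on quotients of Lorentz groups}, J. Mod. Dyn. 18 (2022).
\bibitem[Var63]{Var63} V. S. Varadarajan, \emph{Groups of automorphisms of Borel spaces}, Trans. Amer. Math. Soc. 109 (1963).
\bibitem[Wit87]{Wit87} D. Witte, \emph{Zero-entropy affine maps on homogeneous spaces}, Amer. J. Math. 109 (1987).
\end{thebibliography}

\end{document}
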